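\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathrm{Tr}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\lgt}{\mathsf{LGT}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\lo}[2]{\underline{#1}^{#2}}
\newcommand{\up}[2]{\overline{#1}^{#2}}

\begin{document}
\title[The cost of cut elimination for transparent truth]{The cost of cut elimination for transparent truth with restricted initial sequents}
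\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolai showed that cut is eliminable from calculi for fully disquotational truth whose initial sequents are restricted to truth-free atoms. We determine what the elimination costs. Suppose that a derivation has length $n$, and that its cut formulas and the sentences disquoted in their ancestors have at most $r$ alternating blocks of quantifiers. Then it has a cut-free version of length at most $2_{r+1}(4n+6)$, however deeply the truth rules are nested. The number of exponentials is exact for every $r$, and the bound originally stated in terms of cut rank is false. If open formulas may be disquoted, nesting does matter: with $k$ nested truth rules the exact number is $r(k+1)+1$. Next, we extend cut elimination and conservativity to type-free compositional rules with full induction. Finally, we show that in the infinitary system cuts can be removed with no increase in length.
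\end{abstract}

\maketitle

\section{Introduction}

A truth predicate is transparent if it obeys, for all sentences $\vphi$, the rules
\[
(\T\textsc{l})\ \frac{\Gamma,\vphi\Ra\Delta}{\Gamma,\T\corn{\vphi}\Ra\Delta}
\qquad\qquad
(\T\textsc{r})\ \frac{\Gamma\Ra\vphi,\Delta}{\Gamma\Ra\T\corn{\vphi},\Delta}
\]
The Liar shows that they cannot be added to the whole of classical sequent calculus. In the system $\lgt$ of Nicolai \cite{nic20}, which is close to Schroeder-Heister's treatment of definitional reflection \cite{sch16}, the only principles given up are the initial sequents for $\T$. The main theorem of \cite{nic20} is that cut is eliminable from $\lgt$. It is proved by induction on \emph{$\T$-complexity}, the number of nested applications of the truth rules. It is then extended to induction-free arithmetic, and to an infinitary system that matches the minimal fixed point of \cite{kri75}.

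The first question this leaves is quantitative. Put $2_0(x)=x$ and $2_{j+1}(x)=2^{2_j(x)}$. The corollary closing \cite[\S2]{nic20} states that a derivation of length $n$ and cut rank $m$ has a cut-free version of length $2_m(n)$. However, a cut on $\T\corn{\vphi}$ has rank $1$ whatever $\vphi$ is, and we will see that this bound is false, although eliminability itself is unaffected. A correct bound must count the sentences that are disquoted. Suppose that these and the cut formulas have at most $r$ alternating quantifier blocks, and that the $\T$-complexity is $k$. Unfolding the truth ascriptions gives cut formulas with up to $r(k+1)$ blocks. The classical estimates of Zhang \cite{zha91}, Gerhardy \cite{ger05} and Buss \cite{bus15} then suggest a tower whose height grows with $r(k+1)$.

Our main result is that $k$ plays no part. The bound
\[
2_{r+1}(4n+6)
\]
holds for every $k$, and $r+1$ exponentials are necessary for every $r$. The reason is that the truth rules apply only to \emph{sentences}. If they are extended to open formulas, the exact number of exponentials becomes $r(k+1)+1$.

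The second question is raised in the conclusion of \cite{nic20}: does conservativity survive the addition of general compositional rules and induction? We show that it does, for type-free rules and induction on all formulas. Moreover, every sequent derivable with these principles has a cut-free derivation from finitely many arithmetical axioms. A compositional theory in the same non-reflexive logic is developed by Nicolai and Rossi \cite{nr23}; our results concern the rules formulated in \S\ref{sec:ari}.

Several ideas below are borrowed. That closed subformulas should not raise the tower is suggested by the distinction between rank and degree in the $\varepsilon$-calculus \cite{mz06}. The reduction procedure is a game in the style of \cite{pb95}, with the backtracking familiar from \cite{coq95,asc17}. The lower bound combines the Gentzen--Solovay jump formulas, used in the classical lower bounds \cite{sta79,ore82,bus12} or their proofs, with a variant of Cook's hard examples for tableaux \cite{urq95}. The conservativity proof is an asymmetric interpretation, as in \cite{can89}.

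\subsection*{Plan and structure of the paper}
Section \ref{sec:lgt} shows that the truth predicate can be removed from cut formulas at no cost (Lemma \ref{lem:trunc}). It then proves the reduction lemma (Lemma \ref{lem:red}) and the upper bound (Theorem \ref{thm:upper}). Section \ref{sec:low} contains the matching lower bound (Theorem \ref{thm:lower}) and the analysis of uniform disquotation (Theorem \ref{thm:unif}). Section \ref{sec:ari} treats arithmetic, compositional rules and induction (Theorem \ref{thm:comp}). Section \ref{sec:inf} treats the infinitary system (Theorem \ref{thm:inf}).

\section{Cut elimination in the logic of transparent truth}\label{sec:lgt}

Let $\LL$ be a first-order language with $\neg,\land,\forall,\top,\bot$. The symbols $\lor,\to,\exists$ are abbreviations, and free and bound variables are kept distinct. The language $\LL_\T$ adds a unary predicate $\T$. Every sentence $\vphi$ of $\LL_\T$ has a closed term $\corn{\vphi}$ as its name, and distinct sentences have distinct names. Self-reference is allowed. Sequents are pairs of finite multisets.

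\begin{dfn}[$\lgt$]
The initial sequents are $\Gamma\Ra\top,\Delta$ and $\Gamma,\bot\Ra\Delta$, and $\Gamma,P\Ra P,\Delta$ for atomic formulas $P$ \emph{of $\LL$}. The rules are $(\T\textsc{l})$, $(\T\textsc{r})$ and the following, with $y$ not free in the conclusion of $(\forall\textsc{r})$:
\begin{gather*}
(\neg\textsc{l})\ \frac{\Gamma\Ra\vphi,\Delta}{\Gamma,\neg\vphi\Ra\Delta}\qquad
(\neg\textsc{r})\ \frac{\Gamma,\vphi\Ra\Delta}{\Gamma\Ra\neg\vphi,\Delta}\qquad
(\textsc{cut})\ \frac{\Gamma\Ra\vphi,\Delta\quad\Gamma,\vphi\Ra\Delta}{\Gamma\Ra\Delta}\\[4pt]
(\land\textsc{l})\ \frac{\Gamma,\vphi,\psi\Ra\Delta}{\Gamma,\vphi\land\psi\Ra\Delta}\qquad
(\land\textsc{r})\ \frac{\Gamma\Ra\vphi,\Delta\quad\Gamma\Ra\psi,\Delta}{\Gamma\Ra\vphi\land\psi,\Delta}\\[4pt]
(\forall\textsc{l})\ \frac{\Gamma,\forall x\vphi,\vphi(t)\Ra\Delta}{\Gamma,\forall x\vphi\Ra\Delta}\qquad
(\forall\textsc{r})\ \frac{\Gamma\Ra\vphi(y),\Delta}{\Gamma\Ra\forall x\vphi,\Delta}
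\end{gather*}
\end{dfn}

The measures are those of \cite{nic20}. The \emph{length} of a derivation is its height, initial sequents having length $0$. The \emph{complexity} $|\vphi|$ is the height of the syntactic tree of $\vphi$, and a cut on $\vphi$ has \emph{rank} $|\vphi|+1$. The \emph{$\T$-complexity} of a formula occurrence is the greatest number of truth inferences acting on a chain of its ancestors. That of a derivation is the maximum over its occurrences.

\begin{lemma}[{\cite[\S2]{nic20}}]\label{lem:struct}
Substitution, weakening and contraction are admissible without increasing the length or the $\T$-complexity of any occurrence in the end-sequent. A weakened formula receives $\T$-complexity $0$, and a contracted one at most the larger of the two given values.
\end{lemma}

The proofs alter cut formulas only by substitution of terms. It follows that every rule can be used \emph{cumulatively}, that is, with its principal formula kept in the premisses, at the cost of one unit of length. Also, by induction on $\vphi$, if $\vphi$ is truth-free then $\Gamma,\vphi\Ra\vphi,\Delta$ has a cut-free derivation of length at most $2|\vphi|$.

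\begin{dfn}
A quantifier in $\vphi$ is \emph{positive} or \emph{negative} according as it lies under an even or odd number of negations. A \emph{block} on a branch of the syntactic tree is a maximal run of equal sign in the list of quantifiers on that branch. We write $\alt(\vphi)$ for the greatest number of blocks on a branch.

An occurrence in a derivation $\DD$ is \emph{implicit} if it is a cut formula or an ancestor of one, and \emph{explicit} otherwise. Let $\QQ(\DD)$ be the set of sentences $\psi$ such that an implicit occurrence of $\T\corn{\psi}$ is principal in a truth inference. The \emph{alternation rank} of $\DD$ is the maximum of $\alt(\vphi)$ over its cut formulas and the members of $\QQ(\DD)$.
\end{dfn}

\subsection{Truncation}
Since truth ascriptions are never principal in initial sequents, a derivation can inspect a cut formula only to a bounded depth. This lets us remove all self-reference from cut formulas.

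\begin{dfn}
The \emph{plain} formulas are generated from $\top,\bot$ and the atoms of $\LL$ by $\neg,\land,\forall$ and the clause: if $\psi$ is a plain sentence, then $\T\corn{\psi}$ is plain. The \emph{height} of a plain formula is defined like its complexity, except that $\T\corn{\psi}$ is one higher than $\psi$. A plain formula is \emph{$r$-plain} if it, and every sentence quoted in the course of its generation, has $\alt\le r$.
\end{dfn}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $S$ have a derivation $\DD$ of length $\le n$, $\T$-complexity $\le k$ and alternation rank $\le r$. Then $S$ has derivations of length $\le n$ and $\T$-complexity $\le k$ in which, respectively,
\begin{enumerate}
\item[(i)] every cut formula is $r$-plain and of height $\le n$;
\item[(ii)] every cut formula is truth-free, of complexity $\le n$, and has $\alt\le r(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
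To each cut on $\vphi$ assign a labelled tree, whose root has depth $0$ and label $\vphi$. A node of depth $<n$ labelled $\neg\psi$, $\psi\land\chi$ or $\forall x\psi$ has the immediate subformulas as children. A node of depth $<n$ labelled $\T\corn{\psi}$ has the child $\psi$, provided that $\psi\in\QQ(\DD)$ and that fewer than $k$ truth ascriptions precede it on its branch. All other nodes are leaves.

Relabel the leaves as follows. Leaves of depth $n$ become $\bot$. The other truth-free leaves are unchanged. For a remaining leaf $\T t$ there are two cases.
\begin{itemize}
\item If $t$ contains variables bound earlier on the branch, choose one of the binding quantifiers. The leaf becomes $\bot$ if an even number of negations separates it from that quantifier, and $\top$ otherwise.
\item If not, the leaf becomes $\bot$.
\end{itemize}
Now recompute the inner labels from the leaves, using $\neg,\land,\forall x$ and $\T\corn{\cdot}$. No label acquires a new variable, so only sentences are quoted. The new label of the root is $r$-plain and of height $\le n$.

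Transform $\DD$ from the end-sequent upwards. Each implicit occurrence we meet is an instance of the old label of a node, its bound variables having been instantiated by the quantifier inferences below. Replace it by the same instance of the new label. A node of depth $j$ is met only at distance at least $j+1$ from the end-sequent, so nodes of depth $n$ are never met. Initial sequents remain initial. All inferences remain correct, except for truth inferences whose principal formula belongs to a leaf $\T t$.

Consider such an inference. The instance of $t$ names a member of $\QQ(\DD)$, and fewer than $k$ truth ascriptions precede the leaf. As the node is a leaf, $t$ itself is not that name, so $t$ contains bound variables. The chosen one was instantiated by a closed term, hence by $(\forall\textsc{l})$, so its quantifier stood in an antecedent. By the choice of parity, the occurrence has become $\bot$ in the antecedent or $\top$ in the succedent. The sequent is now initial, and we discard everything above it. This proves (i).

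For (ii), hereditarily replace $\T\corn{\psi}$ by $\psi$ in all implicit occurrences. Implicit truth inferences become repetitions and are deleted. A branch of a resulting cut formula consists of at most $k+1$ segments, each with at most $r$ blocks.
\end{proof}

\subsection{Reduction}
Using (ii) would make the tower depend on $k$. We work with (i) instead, and remove all nested truth ascriptions and one quantifier block with a single exponential.

\begin{lemma}[Reduction]\label{lem:red}
Let $r\ge1$. Let $S_0$ have a derivation $\DD$ of length $\le n$ and $\T$-complexity $\le k$, whose cut formulas are $r$-plain and of height $\le n$. Then $S_0$ has a derivation of length $\le2^{4n+3}$ and $\T$-complexity $\le k$, whose cut formulas are truth-free, of complexity $\le n$, and have $\alt<r$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$, that the eigenvariables of $\DD$ are distinct, and that each occurs only above its inference. Call a derivation \emph{reduced} if its cut formulas are as required. We postpone $\T$-complexity to Step 5. Put $H=2^{4n+3}$, and suppose that $S_0$ has no reduced derivation of length $\le H$.

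We construct sequents $S_0\subseteq S_1\subseteq\cdots$ such that $S_i$ has no reduced derivation of length $\le H-i$. A \emph{move} at $i$ consists in choosing a cumulative inference, or a cut allowed in reduced derivations, with conclusion $S_i$. Some premiss has no reduced derivation of length $\le H-i-1$, and we take it as $S_{i+1}$. We consider only indices $i\le H-2n$. For these, $S_i$ is not initial, and no truth-free formula of complexity $\le n$ occurs on both of its sides.

\smallskip
\emph{Step 1: valuations.} Consider the truth-free formulas of complexity $\le n$ with $\alt\le r$. Call them \emph{low} if $\alt<r$, and \emph{high} otherwise. Put $v_i(\top)=1$ and $v_i(\bot)=0$. Any other low formula has value $1$ if it is in the antecedent of $S_i$, value $0$ if it is in the succedent, and value $\frac12$ if it is in neither. For high formulas put
\begin{gather*}
v_i(\neg\vphi)=1-v_i(\vphi),\qquad v_i(\vphi\land\psi)=\min(v_i(\vphi),v_i(\psi)),\\
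v_i(\forall x\vphi)=\begin{cases}0&\text{if $v_i(\vphi(t))=0$ for some term $t$,}\\1&\text{otherwise.}\end{cases}
\end{gather*}

Call a formula \emph{universal} (\emph{existential}) if each of its branches with $r$ blocks begins with a positive (negative) block. If $\forall x\vphi$ is high, then it is not existential. Moreover every $\vphi(t)$ is universal, since otherwise $\forall x\vphi$ would have $r+1$ blocks. We claim:
\begin{equation}\label{eq:pers}
\begin{array}{l}
\text{a universal formula with value $0$ keeps this value as $i$ increases,}\\
\text{and so does an existential formula with value $1$.}
\end{array}
\end{equation}
For low formulas this is clear. For high ones it follows by induction: negation exchanges the two classes, conjuncts inherit them, and quantifiers are covered by the preceding observation.

\smallskip
\emph{Step 2: truth ascriptions rarely change value.} For an $r$-plain $\vphi$ of height $\le n$, define the truth-free formula $\vphi^i$ by recursion on height: replace each atom $\T\corn{\psi}$ by $\bot$ if $v_i(\psi^i)=0$, and by $\top$ otherwise. This operation commutes with substitution and preserves $\alt$.

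We claim that, if $\vphi$ has height $\le h$, then as $i$ increases
\begin{enumerate}
\item[(A)] the formula $\vphi^i$ changes at most $2^h-1$ times;
\item[(B)] if $\vphi$ is a sentence, the pair $(\vphi^i,v_i(\vphi^i))$ changes at most $2^{h+1}-1$ times.
\end{enumerate}
We argue by induction on $h$. Claim (A) is trivial for $\top$, $\bot$ and the atoms of $\LL$. For $\T\corn{\psi}$ it follows from (B) for $\psi$. For a compound formula it follows from (A) for the at most two immediate subformulas.

For (B), suppose first that $\vphi^i$ is low or begins with $\forall$. By \eqref{eq:pers}, its value changes at most once in each of the at most $2^h$ intervals on which $\vphi^i$ is constant. This gives at most $(2^h-1)+2^h$ changes. Otherwise $\vphi^i$ is a high negation or conjunction. Then the pair is determined by the pairs for the immediate subsentences, and changes at most $2(2^h-1)$ times.

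An \emph{epoch} is a maximal interval of indices on which $(\T\corn{\psi})^i$ is constant for every atom $\T\corn{\psi}$ occurring hereditarily in a cut formula of $\DD$. There are fewer than $2^n$ cuts, and fewer than $2^n$ such atoms in each cut formula. By (A), each atom changes fewer than $2^n$ times. So there are at most $2^{3n}$ epochs.

\smallskip
\emph{Step 3: choosing the moves.} During an epoch we keep a partial substitution $\theta$ on the eigenvariables of $\DD$, and a record of the inferences of $\DD$ that have been \emph{copied}. Both are empty when the epoch begins, and are only extended while it lasts.

Consider a node of $\DD$ such that $\theta$ is defined on the eigenvariables of all inferences below it. The \emph{image} of an occurrence $\vphi$ at this node is $\vphi\theta$ if the occurrence is explicit, and $\vphi^i\theta$ if it is implicit. Once defined, images stay fixed for the rest of the epoch. The node is \emph{correct} at $i$ if
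\begin{itemize}
\item the image of each explicit occurrence is on the same side of $S_i$;
\item the image of each implicit occurrence has value $\ne0$ if the occurrence is in the antecedent, and value $\ne1$ if it is in the succedent.
\end{itemize}
The root is correct. At each $i$ we climb from the root through correct nodes until a move is made. At a correct node there are four cases.

(a) \emph{The node is the conclusion of a cut.} If the image of the cut formula has value $\neq1$, pass to the left premiss. Otherwise pass to the right one.

(b) \emph{An implicit $\T\corn{\psi}$ is principal.} In the antecedent its image must be $\top$, so $v_i(\psi^i)\ne0$. In the succedent its image must be $\bot$, so $v_i(\psi^i)=0$. In both cases the premiss is correct.

(c) \emph{An implicit formula with a high image is principal.} For the propositional rules and $(\forall\textsc{l})$, the definition of $v_i$ gives a correct premiss. For $(\forall\textsc{r})$, with eigenvariable $y$, the image $\forall x\chi$ has value $0$. If $\theta(y)$ is undefined, let it be a term $t$ with $v_i(\chi(t))=0$. If it was defined earlier in the epoch, then $\chi(\theta(y))$ still has value $0$ by \eqref{eq:pers}. Hence the premiss is correct.

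(d) \emph{All other cases}, including initial sequents. Now each principal occurrence is explicit or has a low image. If an implicit one has an image of value $\frac12$, make a move by cutting on that image. Otherwise, by correctness, the images of the principal occurrences are on their respective sides of $S_i$. The node then cannot be an initial sequent, because $S_i$ is not initial.

If its inference has not been copied, copy it: as a move, apply its image cumulatively to $S_i$. For $(\forall\textsc{r})$ use a fresh variable, and make it the value of $\theta$ at the eigenvariable. If the inference has already been copied, then the images of the active formulas of some premiss are on their respective sides of $S_i$. Instances of subformulas of low formulas are low, so this premiss is correct, and we pass to it.

\smallskip
\emph{Step 4: counting.} The climb never passes an initial sequent, so it always ends with a move. During one epoch, at most one move is made at each initial sequent of $\DD$. At most two are made at each other node, namely one cut and one copy. So an epoch contains fewer than $2^{n+2}$ indices, and there are at most $2^{4n+2}$ indices altogether. But a move is made at every $i\le H-2n$, and $H-2n\ge2^{4n+2}$. This is a contradiction.

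\smallskip
\emph{Step 5: $\T$-complexity.} The \emph{level} of an explicit occurrence in $\DD$ is the number of truth inferences acting on its chain of descendants. It is at most $k$. Give the members of $S_0$ level $0$. When an explicit occurrence is added to $S_i$ by copying, give its image the same level. In the definition of correctness, require the levels to match. In the definition of a reduced derivation of $S_i$, require that each member of level $l$ have $\T$-complexity $\le k-l$. By Lemma \ref{lem:struct}, cumulative inferences respect this requirement. All other formulas added to $S_i$ are truth-free and have $\T$-complexity $0$. The argument is otherwise unchanged.
\end{proof}

\begin{lemma}\label{lem:qf}
If $S_0$ has a derivation of length $\le n$ and $\T$-complexity $\le k$ whose cut formulas are truth-free and quantifier-free, then it has a cut-free derivation of length $\le2^n$ and $\T$-complexity $\le k$.
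\end{lemma}

\begin{proof}
Repeat Steps 3--5 with $H=2^n$, with a single epoch, and with no cuts among the moves. Let $v_i$ be the classical valuation that makes an atom true just in case it is in the antecedent of $S_i$. Cuts are passed as in (a), implicit inferences as in (c), and explicit inferences are copied as in (d).

No initial sequent is correct. For $\top$ and $\bot$ this is clear. For $\Gamma,P\Ra P,\Delta$, the image of $P$ would be in the antecedent of $S_i$, whether the left occurrence is explicit or implicit. It would then have value $1$. So the right occurrence would be explicit, and $S_i$ would be initial.

Thus a move is made at every $i<2^n$. But each of the fewer than $2^n$ inferences is copied at most once.
\end{proof}

\begin{theorem}\label{thm:upper}
If a sequent has an $\lgt$-derivation of length $\le n$, $\T$-complexity $\le k$ and alternation rank $\le r$, then it has a cut-free derivation of length $\le2_{r+1}(4n+6)$ and $\T$-complexity $\le k$.
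\end{theorem}

\begin{proof}
For $r=0$, use Lemmata \ref{lem:trunc}(ii) and \ref{lem:qf}. For $r\geq1$, apply Lemma \ref{lem:trunc}(i), then Lemma \ref{lem:red} $r$ times, and then Lemma \ref{lem:qf}. The resulting length is at most $2^{n_r}$, where $n_0=n$ and $n_{j+1}=2^{4n_j+3}$. Since $4n_{j+1}+6\le2^{4n_j+6}$, we have $n_r\le2_r(4n+6)$.
\end{proof}

A formula of complexity $\le n$ has at most $\lceil n/2\rceil$ blocks. So, by Lemma \ref{lem:trunc}(i), one may always replace $r$ by $\min(r,\lceil n/2\rceil)$. This gives a bound that depends on the length alone.

\begin{remark}\label{rem:rules}
The proofs tolerate two kinds of change to the calculus, as long as the rules are closed under substitution and Lemma \ref{lem:struct} continues to hold.

(1) We may add initial sequents $\Gamma,P\Ra\Delta$ with $P$ an atom of $\LL$. We may also add rules with at most two premisses, which add atoms of $\LL$ to the antecedent and may have an eigenvariable. Such a rule may have up to two principal formulas, which must be atoms of $\LL$ in the antecedent and be repeated in the premisses. The added atoms count as explicit. Truncation is unaffected. In Lemma \ref{lem:red} the new rules fall under (d) and take at most three moves each, so an epoch still has fewer than $2^{n+2}$ indices. In Lemma \ref{lem:qf}, an implicit principal atom has value $1$, and so is already in the antecedent of $S_i$.

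(2) If all cut formulas are truth-free, then all truth inferences are explicit, and the proofs only copy them. So the length bounds of Lemmata \ref{lem:red} and \ref{lem:qf} hold for such derivations with any truth rules that have at most two premisses and a single principal formula $\T t$. The formulas they add count as explicit.
\end{remark}

\section{Lower bounds and uniform disquotation}\label{sec:low}

Let $\LL$ contain constants $0,o$, unary function symbols $\su,f_1,\dots,f_4,e_0,e_1,q$, and a binary function symbol $g$. Let it also contain a unary predicate $V$, a binary predicate $E$, and a five-place predicate $K_\sigma$ for each $\sigma\in\{+,-\}^3$.

A \emph{clause} is a triple $C=(\ell_1,\ell_2,\ell_3)$, where $\ell_j$ is $Vt_j$ or $\neg Vt_j$. We write $\bigvee C$ for its disjunction. We write $K(s,z;C)$ for $K_\sigma(s,z,t_1,t_2,t_3)$, where $\sigma$ lists the signs of $C$. For a term $z$ put
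\begin{align*}
C^{1,z}&=(\ell_1,\ell_2,Ve_0z),& C^{2,z}&=(\neg Ve_0z,\ell_3,Vqz),\\
C^{3,z}&=(\ell_1,\ell_2,Ve_1z),& C^{4,z}&=(\neg Ve_1z,\ell_3,\neg Vqz).
\end{align*}
These four clauses together imply $C$.

Let $\Theta$ consist of the universal closures of the following formulas. Here $C$ ranges over the eight clauses whose terms are the variables $u_1,u_2,u_3$.
\begin{gather}
K(0,z;C)\to\textstyle\bigvee C,\label{ax:leaf}\\
K(\su x,z;C)\to\textstyle\bigwedge_{j=1}^4K(x,f_jz;C^{j,z}),\notag\\
E(x,x')\land K(x,z;C)\to K(x',z;C),\qquad E(x,x')\to E(g(x,y),g(x',y)),\notag\\
E(g(0,y),\su y),\qquad E(g(\su x,y),g(x,g(x,y))).\notag
\end{gather}
Define $\val(t)\in\mathbb N$ by reading $0$ as zero, $\su$ as successor and $g(x,y)$ as $y+2^x$. Variables, and terms beginning with any other symbol, have value $0$. Put $C_o=(Vo,Vo,Vo)$, and let $S[t]$ be the truth-free sequent
\[
\Theta,\ K(t,o;C_o)\Ra Vo.
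\]

\begin{lemma}\label{lem:hard}
Every cut-free derivation of $S[t]$ has length at least $2^{\val(t)}$.
\end{lemma}

\begin{proof}
Let $N=\val(t)$. An \emph{address} is a term built from $o$ by $d\le N$ applications of $f_1,\dots,f_4$, and $d$ is its \emph{depth}. Addresses of depth $N$ are \emph{leaves}. Define $C_{f_jz}=(C_z)^{j,z}$. The atoms \emph{internal} to $z$ are $Ve_0w$, $Ve_1w$ and $Vqw$, where $w$ is a non-leaf address equal to or extending $z$. They do not occur in $C_z$, and distinct children of $z$ have disjoint sets of internal atoms.

Suppose that leaves $w$ extending $z$ are requested one after another. A request is \emph{answered} by extending a partial truth assignment so that $C_w$ has a true literal.

\smallskip
\emph{Claim.} If $z$ has depth $N-j$, there is a strategy that answers any $2^j-1$ requests by assigning only atoms internal to $z$. Moreover, at each stage, if any one literal of $C_z$ is made true, the assignment can be extended on internal atoms so as to answer all leaves extending $z$.

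\smallskip
This is trivial for $j=0$. For $j>0$, run the four strategies for the children, and group the children as $\{1,2\}$ and $\{3,4\}$. The first time a child receives its $2^{j-1}$-th request, \emph{close} its group. For the first group, make $Ve_0z$ and $Vqz$ true. For the second, make $Ve_1z$ true and $Vqz$ false. Both clauses of the group now have a true literal, so by the induction hypothesis we can answer all leaves of that group. The strategies of the other group continue until one of them receives its $2^{j-1}$-th request. This takes at least $2^j$ requests in all.

For the second assertion, consider each group not yet closed. Make its $e$-atom false if the chosen literal is $\ell_1$ or $\ell_2$, and true if it is $\ell_3$. Both clauses of the group then have a true literal, and the induction hypothesis applies. This proves the claim.

\smallskip
Make $E(s,s')$ true exactly when $\val(s)=\val(s')$. Make $K(s,z;C)$ true exactly when $z$ is an address of depth $N-\val(s)$ and $C=C_z$. Make $Vo$ false, and leave the other $V$-atoms unassigned. In the strong Kleene evaluation, all quantifier-free instances of $\Theta$ are true, except for those instances of \eqref{ax:leaf} with a true antecedent. In these the consequent is $\bigvee C_w$ for a leaf $w$.

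Climb a cut-free derivation of $S[t]$, keeping every quantifier-free formula true if it is in the antecedent and false if it is in the succedent. Only propositional inferences and $(\forall\textsc{l})$ occur. At a propositional inference some premiss preserves the invariant. At $(\forall\textsc{l})$ it suffices to answer at most one request, using the strategy for $o$. No initial sequent satisfies the invariant. So the branch contains at least $2^N$ inferences.
\end{proof}

To obtain short derivations with cuts, define
\[
J_0(x):=\bigwedge_C\forall z\,\forall\vec u\,\bigl(K(x,z;C)\to\textstyle\bigvee C\bigr),\qquad
J_{i+1}(x):=\forall y\bigl(J_i(y)\to J_i(g(x,y))\bigr),
\]
and $P_i:=\forall y(J_i(y)\to J_i(\su y))$. Then $\alt(J_i)=i+1$ and $\alt(P_i)=i+2$. Both formulas have complexity $O(i+1)$.

\begin{lemma}\label{lem:short}
For $r\ge0$ and $n\ge1$ there is a closed term $t$ with $\val(t)=2_r(n)$ such that $S[t]$ has a truth-free derivation of length $O(n+r)$ whose cut formulas are sentences with $\alt\le r$. If $r\ge1$, these are instances of $J_0,\dots,J_{r-1}$ and the sentences $P_0,\dots,P_{r-2}$.
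\end{lemma}

\begin{proof}
We use repeatedly that each valid truth-free sequent has a cut-free derivation \cite{ts00}, and that its substitution instances have derivations of the same length. Write $\bar a$ for $\su^a0$.

Let $r=0$, and take $t=\bar n$. For an address $z$ of depth $n-j$, let $M_z$ be the sentence $K(\bar\jmath,z;C_z)\to\bigvee C_z$. The sequents $\Theta\Ra M_z$ for leaves, and $\Theta,M_{f_1z},\dots,M_{f_4z}\Ra M_z$ otherwise, are instances of finitely many valid sequents. Four cuts per level give $\Theta\Ra M_o$, and one more gives $S[t]$.

Let $r\ge1$. The following have cut-free derivations of length $O(i+1)$:
\begin{enumerate}
\item[(1)] $\Theta,E(x,x'),J_i(x')\Ra J_i(x)$;
\item[(2)] $\Theta,J_i(x)\Ra J_i(\su x)$, and hence $\Theta\Ra P_i$;
\item[(3)] $\Theta\Ra J_0(0)$ and $\Theta,P_i\Ra J_{i+1}(0)$;
\item[(4)] $J_{i+1}(x),J_i(0)\Ra J_i(g(x,0))$.
\end{enumerate}
For $i=0$, (1) and (2) are fixed valid sequents, and so is $\Theta\Ra J_0(0)$. For (1) at $i+1$, assume $J_i(y)$. Obtain $J_i(g(x',y))$ and $E(g(x,y),g(x',y))$, and use (1) at $i$. This adds a bounded number of inferences, with side premisses that are identity sequents of length $O(i+1)$. For (2) at $i+1$, assume $J_i(y)$. Instantiate $J_{i+1}(x)$ twice to obtain $J_i(g(x,g(x,y)))$, and use (1) with the last axiom of $\Theta$. For (3), use (1) with $E(g(0,y),\su y)$. Item (4) is a single instantiation.

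So $\Theta\Ra J_i(0)$ has a derivation of length $O(r)$ for each $i<r$. From (2), cutting on midpoints, we derive $\Theta,J_{r-1}(\bar a)\Ra J_{r-1}(\overline{a+2^j})$ with length $O(r)+j$. This gives $\Theta\Ra J_{r-1}(t_0)$ for $t_0=\overline{2^n}$. Put $t_{j+1}=g(t_j,0)$. By (4), two cuts lead from $J_{r-1-j}(t_j)$ to $J_{r-2-j}(t_{j+1})$. We arrive at $J_0(t_{r-1})$, and one more cut gives $S[t_{r-1}]$. Finally, $\val(t_{r-1})=2_r(n)$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that, for all $r\ge0$ and $n\ge1$, some truth-free sequent has
\begin{enumerate}
\item[(i)] an $\lgt$-derivation of length $\le c(n+r)$, alternation rank $\le r$, cut rank $1$ and $\T$-complexity $1$;
\item[(ii)] no cut-free derivation of length less than $2_{r+1}(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the derivation of Lemma \ref{lem:short}, replace each cut on $\vphi$ by $(\T\textsc{r})$, $(\T\textsc{l})$ and a cut on $\T\corn{\vphi}$. This at most doubles the length. Lemma \ref{lem:hard} gives (ii).
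\end{proof}

\begin{corollary}
For each $r$, cut elimination for derivations of alternation rank $\le r$ costs exactly $r+1$ exponentials in the worst case. For unrestricted derivations of length $n$ it costs a tower of height $\Theta(n)$. No bound of the form $2_{f(m,k)}(n)$, in terms of cut rank $m$ and $\T$-complexity $k$, is correct.
\end{corollary}

For the last assertion, take $n=1$ in Theorem \ref{thm:lower} and let $r$ grow. The step missed by the estimate in \cite{nic20} is the passage from a cut on $\T\corn{\psi}$ to a cut on $\psi$, which raises the rank.

\smallskip
Step 2 of Lemma \ref{lem:red} used the fact that quoted formulas are closed. This is essential. Let $\lgt^{u}$ have a distinct function symbol $\corn{\psi}$ for each formula $\psi(x_1,\dots,x_j)$, of arity $j$. Its truth rules pass from $\psi(\vec t\,)$ to $\T\corn{\psi}(\vec t\,)$ on either side, with bound variables renamed as necessary. These rules are closed under substitution, and each truth ascription has at most one unfolding. So Lemma \ref{lem:struct} holds with the same proof. Alternation rank is defined as before, with $\QQ(\DD)$ now a set of formulas.

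\begin{theorem}\label{thm:unif}
Let $r\ge1$, $k\ge0$ and $R=r(k+1)$. An $\lgt^u$-derivation of length $\le n$, alternation rank $\le r$ and $\T$-complexity $\le k$ has a cut-free version of length $\le2_{R+1}(4n+6)$. For each $n\geq1$, some sequent has a derivation of this kind of length $O(n+R)$, but no cut-free derivation of length less than $2_{R+1}(n)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:trunc}(ii) holds for $\lgt^u$. In its proof, give $\T\corn{\psi}(\vec t\,)$ the child $\psi(\vec t\,)$ under the same provisos, and erase the inner truth ascriptions at once. If a leaf $\T t$ becomes principal, then $t$ is a bound variable that was instantiated by a non-variable term, hence by $(\forall\textsc{l})$. So the parity argument applies. The resulting cuts are truth-free with $\alt\le R$. Remark \ref{rem:rules}(2) and the calculation in Theorem \ref{thm:upper} give the upper bound.

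For the lower bound, put $J'_0=J_0$ and $J'_{i+1}(x)=\forall y(I_i(y)\to I_i(g(x,y)))$. Here $I_i(t)$ is $\T\corn{J'_i}(t)$ if $i+1\in\{r,2r,\dots,kr\}$, and is $J'_i(t)$ otherwise. Take the derivation of Lemma \ref{lem:short} for $R$, and replace $J_i$ by $I_i$ in its cut formulas, including the $P_i$. Going upwards, insert a truth inference whenever a formula so hidden is to be decomposed. The length at most doubles, the alternation rank is at most $r$, and the $\T$-complexity is at most $k$. Lemma \ref{lem:hard} applies unchanged.
\end{proof}

\section{Extension with arithmetic, compositional rules and induction}\label{sec:ari}

Let $\lgt^{\mathbb N}$ be the extension of $\lgt$ by the geometric rules for identity and Robinson arithmetic studied in \cite[\S3]{nic20}, following \cite{nvp11}. We read these rules as closed under substitution, and keep $\top$ and $\bot$ as primitives. They are of the kind described in Remark \ref{rem:rules}(1), and the structural lemmata are established there. Hence:

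\begin{corollary}
Theorem \ref{thm:upper} holds for $\lgt^{\mathbb N}$. Moreover, a truth-free sequent with an $\lgt^{\mathbb N}$-derivation of length $n$ has a truth-free derivation of length $\le n$.
\end{corollary}

The second assertion is Lemma \ref{lem:trunc}(ii). It says that the truth rules are not only conservative, but give no speed-up in length.

We turn to compositional rules. Let $\LL$ be the language of arithmetic, and let $B\supseteq\mathrm{I}\Sigma_1$ be an $\LL$-theory whose axioms include those for identity. Fix a standard coding of $\LL_\T$. Let $\mathrm{Inst}(u,y)$ say that $u$ codes a numerical instance of the universal sentence coded by $y$. Each line of the following table gives an arithmetical \emph{guard} $G_i(x,\vec y\,)$ and a \emph{body} $F_i(\vec y\,)$.
\[
\begin{array}{l|l}
\text{$x$ codes an equation of closed terms with values $y_1,y_2$}&y_1=y_2\\
\text{$x$ codes $\T t$ for a closed term $t$ with value $y$}&\T y\\
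\text{$x$ codes the negation of the sentence $y$}&\neg\T y\\
\text{$x$ codes the conjunction of the sentences $y_1,y_2$}&\T y_1\land\T y_2\\
\text{$x=y$ codes a universal sentence}&\forall u(\mathrm{Inst}(u,y)\to\T u)\\
\text{$x$ codes $\top$}&\top\\
\text{$x$ codes $\bot$ or codes no sentence}&\bot
\end{array}
\]
The theory $B$ proves that $x$ satisfies at most one guard, for at most one $\vec y$.

\begin{dfn}
The calculus $\mathsf C$ is $\lgt$ with the truth rules replaced by the following, for all $i$ and arbitrary terms $t,\vec s$:
\begin{gather*}
(\textsc{cl})\ \frac{\Gamma,\T t\Ra G_i(t,\vec s\,),\Delta\quad\ \Gamma,\T t,F_i(\vec s\,)\Ra\Delta}{\Gamma,\T t\Ra\Delta}\\[4pt]
(\textsc{cr})\ \frac{\Gamma\Ra G_i(t,\vec s\,),\T t,\Delta\quad\ \Gamma\Ra F_i(\vec s\,),\T t,\Delta}{\Gamma\Ra\T t,\Delta}
\end{gather*}
The system $\mathsf C^+[B]$ adds weakening, contraction, and initial sequents $\Gamma\Ra\beta,\Delta$ for the axioms $\beta$ of $B$. It also adds the rules
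\[
\frac{\Gamma\Ra\gamma,\Delta\quad\Gamma\Ra\vphi,\Delta}{\Gamma\Ra\psi,\Delta}\qquad\qquad
\frac{\Gamma\Ra\gamma,\Delta\quad\Gamma,\vphi\Ra\Delta}{\Gamma,\psi\Ra\Delta}
\]
for the following triples $(\gamma,\vphi,\psi)$:
\begin{itemize}
\item converse compositional rules: $(G_i(t,\vec s\,),\ \T t,\ F_i(\vec s\,))$;
\item substitution of identicals: $(s=t,\ \T s,\ \T t)$;
\item uniform disquotation: $(\mathrm{Code}_\chi(t,\vec s\,),\ \chi(\vec s\,),\ \T t)$, for every formula $\chi$ of $\LL_\T$.
\end{itemize}
Here $\mathrm{Code}_\chi(z,\vec x)$ says that $z$ codes the result of putting the numerals of $\vec x$ for the free variables of $\chi$. If $B\supseteq\mathrm{PA}$, the system also has, for every formula $\vphi$ of $\LL_\T$, the rule\footnote{The rule without the first premiss and with conclusion $\Gamma,\vphi(0)\Ra\vphi(t),\Delta$ is not appropriate here. For $\vphi(x):=(x=0\to\psi)$, with $\psi$ arbitrary, it yields $\vphi(0)\Ra\vphi(0)$, and so undoes the restriction on initial sequents.}
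\[
(\textsc{ind})\ \frac{\Gamma\Ra\vphi(0),\Delta\quad\ \Gamma,\vphi(y)\Ra\vphi(y+1),\Delta}{\Gamma\Ra\vphi(t),\Delta}\qquad y\notin\mathrm{FV}(\Gamma,\Delta,\vphi(0)).
\]
\end{dfn}

We approximate truth from below and from above by arithmetical formulas. Put $\lo{\T}{0}x:=\bot$ and $\up{\T}{0}x:=\top$. Let $\lo{\vphi}{d}$ result from $\vphi$ by putting $\lo{\T}{d}$ for the positive occurrences of $\T$ and $\up{\T}{d}$ for the negative ones. Let $\up{\vphi}{d}$ result from the opposite replacement. Define
\[
\lo{\T}{d+1}x:=\bigvee_i\exists\vec y\,\bigl(G_i(x,\vec y\,)\land\lo{F_i}{d}(\vec y\,)\bigr),\qquad
\up{\T}{d+1}x:=\bigwedge_i\forall\vec y\,\bigl(G_i(x,\vec y\,)\to\up{F_i}{d}(\vec y\,)\bigr).
\]
Call $\Gamma\Ra\Delta$ \emph{$d$-valid} if $B\vdash\bigwedge\up{\Gamma}{d}\to\bigvee\lo{\Delta}{d}$.

\begin{lemma}\label{lem:approx}
For all $d$, $i$ and $\vphi$, the theory $B$ proves:
\begin{enumerate}
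\item[(i)] $G_i(x,\vec y\,)\to(\lo{\T}{d+1}x\leftrightarrow\lo{F_i}{d}(\vec y\,))\land(\up{\T}{d+1}x\leftrightarrow\up{F_i}{d}(\vec y\,))$;
\item[(ii)] $\lo{\vphi}{d}\to\lo{\vphi}{d+1}$, \ $\up{\vphi}{d+1}\to\up{\vphi}{d}$ \ and \ $\lo{\vphi}{d}\to\up{\vphi}{d}$;
\item[(iii)] $\mathrm{Code}_\vphi(z,\vec x)\to(\lo{\vphi}{d}(\vec x)\to\lo{\T}{d+l}z)\land(\up{\T}{d+l}z\to\up{\vphi}{d}(\vec x))$, where $l=|\vphi|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because the guards are exclusive and determine $\vec y$.

We prove (ii) by induction on $d$. For each $d$, the claims for $\T x$ imply those for all $\vphi$, by induction on $\vphi$. For $\T x$ they are trivial when $d=0$. At $d+1$ they follow from the claims for the bodies at $d$, using (i) for the third.

We prove (iii) by induction on $\vphi$. For atomic formulas and constants it is an instance of (i), since $B$ proves that the coded terms have the expected values. For compound formulas, (i) reduces the claim about $z$ to the claims about the codes of the immediate subformulas, and (ii) adjusts the indices. In the case of $\forall y\psi$, the theory $B$ proves that the instances of $z$ are exactly the $u$ such that $\mathrm{Code}_\psi(u,\vec x,y)$ for some $y$, and that each $y$ has such a $u$.
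\end{proof}

\begin{theorem}\label{thm:comp}
For every sequent $\Gamma\Ra\Delta$ of $\LL_\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] it is derivable in $\mathsf C^+[B]$;
\item[(ii)] it is $d$-valid for some $d$;
\item[(iii)] for some finite set $\Lambda$ of axioms of $B$, the sequent $\Lambda,\Gamma\Ra\Delta$ has a cut-free derivation in $\mathsf C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We use induction on derivations. Initial sequents are $0$-valid, because their principal formulas are truth-free. By Lemma \ref{lem:approx}(ii), $d$-validity implies $(d+1)$-validity. So we may suppose that the premisses of the last inference are $d$-valid for the same $d\ge1$.

The logical rules, weakening, contraction and substitution of identicals preserve $d$-validity. So does cut, since $\lo{\vphi}{d}\to\up{\vphi}{d}$. By Lemma \ref{lem:approx}(i) and (ii), the conclusions of $(\textsc{cl})$ and $(\textsc{cr})$ are $(d+1)$-valid, and those of the converse rules are $d$-valid. By Lemma \ref{lem:approx}(ii) and (iii), the conclusion of a disquotation for $\chi$ is $(d+|\chi|+1)$-valid.

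For $(\textsc{ind})$, argue in $B$ under the assumptions $\bigwedge\up{\Gamma}{d}$ and $\neg\bigvee\lo{\Delta}{d}$. The premisses give $\lo{\vphi}{d}(0)$ and $\forall y(\up{\vphi}{d}(y)\to\lo{\vphi}{d}(y+1))$. Since $\lo{\vphi}{d}\to\up{\vphi}{d}$, induction for the arithmetical formula $\lo{\vphi}{d}$ gives $\lo{\vphi}{d}(t)$.

(ii)$\Rightarrow$(iii). The sequents $\lo{\vphi}{d}\Ra\vphi$ and $\vphi\Ra\up{\vphi}{d}$ are derivable in $\mathsf C$ without cut. We show this by induction on $d$, with a side induction on $\vphi$. Only the case $\vphi=\T t$ needs comment. For $d=0$ both sequents are initial. For $d+1$, the logical rules reduce them to
\[
G_i(t,\vec y\,),\lo{F_i}{d}(\vec y\,)\Ra\T t\qquad\text{and}\qquad G_i(t,\vec y\,),\T t\Ra\up{F_i}{d}(\vec y\,).
\]
These follow by $(\textsc{cr})$ and $(\textsc{cl})$ from the induction hypothesis and the identity sequents for the truth-free formulas $G_i$.

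If $\Gamma\Ra\Delta$ is $d$-valid, then $\Lambda,\up{\Gamma}{d}\Ra\lo{\Delta}{d}$ is derivable in pure logic for some finite $\Lambda$. Cuts on \emph{truth-free} formulas now give $\Lambda,\Gamma\Ra\Delta$.

In $\mathsf C$, substitution, weakening and contraction are admissible without increase of length, by the usual proof for $\mathbf{G3}$ calculi \cite{ts00}. Indeed, the logical rules are invertible, and $(\textsc{cl})$ and $(\textsc{cr})$ repeat their atomic principal formula. By Remark \ref{rem:rules}(2), Lemmata \ref{lem:red} and \ref{lem:qf} remove all the cuts.

(iii)$\Rightarrow$(i). Cut out the members of $\Lambda$.
\end{proof}

For truth-free sequents, $d$-validity is just provability in $B$. This answers the question of \cite{nic20} for these rules:

\begin{corollary}
$\mathsf C^+[B]$ is conservative over $B$. In particular, the type-free compositional and disquotational rules, with induction for all formulas of $\LL_\T$, are conservative over $\mathrm{PA}$.
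\end{corollary}

The theorem shows more than conservativity. Removing $(\textsc{ind})$ from $\mathsf C^+[\mathrm{PA}]$ loses no sequent at all, even among those that contain $\T$.

\section{Infinitary rules}\label{sec:inf}

The system $\lgt^\infty$ of \cite[\S4]{nic20} derives sequents of arithmetical sentences with $\T$. Its initial sequents are those with a true equation in the succedent or a false one in the antecedent; these include the restricted identity sequents. Its truth rules apply to $\T t$ whenever the value of the closed term $t$ codes a sentence. The rule $(\forall\textsc{r})$ is replaced by the $\omega$-rule. Lengths and $\T$-complexities are ordinals.

Cut elimination for $\lgt^\infty$ is stated in \cite{nic20} without a bound on length. The best possible bound holds. Our proof runs the soundness argument given there for cut-free derivations directly on derivations with cuts.

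\begin{theorem}\label{thm:inf}
A sequent with an $\lgt^\infty$-derivation of length $\le\alpha$ and $\T$-complexity $\le\beta$ has a cut-free derivation of length $\le\alpha$ and $\T$-complexity $\le\beta$.
\end{theorem}

\begin{proof}
A \emph{thin} derivation has exactly one formula in each sequent. It uses the context-free initial sequents, the context-free rules for $\neg$ and $\T$, the context-free $(\land\textsc{r})$ and $\omega$-rule, and
\[
\frac{\vphi_j\Ra}{\vphi_0\land\vphi_1\Ra}\qquad\qquad\frac{\vphi(t)\Ra}{\forall x\vphi\Ra}
\]
By weakening, a thin derivation becomes a cut-free derivation of any larger sequent, with the same length and $\T$-complexity.

No sentence has thin derivations on both sides. For equations this is clear. In any other case the two last inferences supply a sentence with shorter thin derivations on both sides, so the claim follows by induction on the larger length.

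We show by induction on $\alpha$ that, in a derivation of length $\le\alpha$, some occurrence in the end-sequent has a thin derivation on its own side, of length $\le\alpha$ and with no greater $\T$-complexity than that occurrence. This is immediate for initial sequents. Otherwise, the induction hypothesis selects an occurrence in each premiss. If a selected occurrence is a side formula, or the repeated formula of $(\forall\textsc{l})$, we are done. If not, all selected occurrences are active. The last inference is then not a cut, by the previous paragraph. So the corresponding thin rule gives the required derivation of the principal formula.
\end{proof}

\section{Conclusion}

The restriction of initial sequents lets a derivation inspect a truth ascription only to a bounded depth. This is why truth can be removed from cuts at no cost, and why compositional rules and induction add no arithmetical strength. It does not make cut elimination cheap, since a single truth ascription can hide any number of quantifiers. Once those are counted, the nesting of truth rules adds no exponentials for sentential disquotation, and it multiplies the number of blocks for uniform disquotation.

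The bounds determine the number of exponentials exactly, but the top exponent only up to a constant factor. We have not determined the best coefficient of $n$ in Theorem \ref{thm:upper}. The lower bounds are proved in pure logic with auxiliary symbols, and we do not claim that they are sharp for the fixed language of $\lgt^{\mathbb N}$.

\end{document}
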